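# A short proof that temperature 1 self-assembly in two planes simulates zig-zag systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cook, Fu and Schweller showed that every temperature 2 zig-zag tile system can be simulated at temperature 1 in two planes of ℤ³, with logarithmic overhead. Their construction treats sixteen classes of tiles. We give a self-contained proof in which the simulator is one self-avoiding walk, generated by four rules. A bit is stored in a 2×2×2 cube: the writer fills one half, so the reader must take the other. The proof also lowers the vertical scale from 4 to 2.

## 1. The theorem and previous work

### Definitions

We use the abstract Tile Assembly Model [10]. A tile type is a unit square or cube with a glue on each side. Each glue has strength 0, 1 (*weak*) or 2 (*strong*). A system (T, s, τ) starts with the seed tile s at the origin. A tile with type in T may attach at an empty position if its glues that equal the abutting glues have total strength at least τ.

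A system is *sequential* if at every stage at most one attachment (type and position) is possible. It then has a unique assembly sequence and a unique terminal assembly, taken as a limit if the sequence is infinite. As in [1], a *zig-zag system* is a sequential planar system in which the tile placed after one at (X, Y) lies either at (X + (−1)^Y, Y) or in row Y + 1.

Call points of ℤ² *sites* and points of ℤ³ *cells*. At horizontal scale L and vertical scale h, the *block* of the site (X, Y) is

$$[LX,\,LX+L)\times[hY,\,hY+h)\times\mathbb Z .$$

A system *simulates* Γ = (T, s, 2) if some of its tile types, the *representatives*, are mapped onto T so that, in the terminal assemblies:

- the block of a site holding t contains exactly one representative, and it is mapped to t;
- the block of an empty site is empty.

This is Definition 1 of [1]. The intervals printed there are closed, but must be read as half-open, since otherwise the seed lies in the block of the empty site (−1, 0).

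### Statement

**Theorem.** *Let Γ = (T, s, 2) be a zig-zag system. Let σ be the set of weak glues on north or south sides of its tile types, and put k = ⌈log₂(|σ| + 1)⌉ + 1. For every h ≥ 2, there is a three-dimensional temperature 1 system with O(|T|(k + h)) tile types that simulates Γ at horizontal scale 4k + 3 and vertical scale h. This system is sequential, and its assembly is a single path in the planes z = 0 and z = 1.*

Taking h = 4 gives the main theorem of Cook, Fu and Schweller [1, Theorem 1]: vertical scale 4, horizontal scale O(log |σ|), and O(|T| log |σ|) tile types. (The logarithm is read as a constant when |σ| ≤ 1.) Section 5 deduces Turing universality. We do not treat the separate results of [1] on squares and on probabilistic planar assembly.

### Previous proofs, and ideas taken from them

The central idea is from [1]: carry the horizontal input in a glue, write the vertical input in binary as obstacles, and read it with a prefix tree whose wrong branches are blocked. The arXiv version of [1] sketches one case. Its appendix gives the full conversion through sixteen macrotile diagrams and thirteen procedures.

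Later work in two planes builds gadgets for particular tasks, such as optimal squares [2] and thin rectangles [3]. General zig-zag simulations have been given in other models, using a negative glue [5], geometric tiles [6] or dominoes [7]. The simplest account of the method that I know is the schematic one of Fekete et al. [8, §3], which simulates Turing machines given a bit-reading gadget. I know of no later proof of the general three-dimensional theorem with its stated bounds.

Besides the idea of [1], I use four known ideas:

- temperature 1 systems can be viewed as automata that draw paths, as in Meunier [9];
- a bit can be a bump in one of two planes [2];
- readers and writers can alternate along a row [8];
- an indicator bit can mark the end of a row, as in the counters of [4].

### What is new

1. **There are no dead ends.** A wrong branch is blocked at its first cell, and all obstacles lie on the main path. So there is only one assembly sequence to check.
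2. **Four rules replace the sixteen classes.** They cover both directions, turns, strong attachments and overhanging rows. They are computed directly from T, without running Γ or putting it in a normal form.
3. **The conclusion is stronger.** Vertical scale 2 suffices, and the simulator is a single path.

No outside result is used in the proof.

## 2. Three observations

### Walks are tile systems

A *program* is a finite directed graph whose vertices are called states and whose edges are labelled by unit steps of ℤ³. A *run* begins at the origin in a given start state. An edge leaving the current state is *open* if its step leads to an unvisited cell, and *blocked* otherwise. The run follows open edges as long as it can. It is *forced* if there is never more than one open edge.

**Lemma 1.** *If the run of a program is forced, it is the unique assembly sequence of a temperature 1 system with one tile type per edge, plus a seed.*

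*Proof.* Name the faces of a tile by their outward unit vectors, and make all glues weak. The tile of an edge from q to q′ with step u has the *input* glue (q, u) on face −u. On every other face v it has the *output* glue (q′, v). The seed has the output glue (start, v) on every face v.

Suppose the assembly is an initial part of the run. Every input face is covered by the preceding tile. Two abutting output glues never match, since their vectors are opposite. So the possible attachments correspond exactly to the edges that lead from a visited cell, in the state the run had there, to an empty cell. At any cell but the last, such an edge would have been a second open edge when the run was there. Hence the only possible attachment is the next step of the run, if there is one. ∎

### A bit is a cube

Write N, S for the steps ±y and U, D for the steps ±z. Write F for a step forward along the x-axis, in the current direction of travel. Define

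$$W_0=NFSF,\qquad W_1=UFDF,$$
$$R_0=SFNF,\qquad R_1=DFUF,\qquad R_*=FF.$$

Each word starts in a 2×2×2 cube, crosses it, and ends just beyond it with y and z unchanged. In the cube's own coordinates, W-words start at (y, z) = (0, 0) and R-words start at (1, 1). At both x-coordinates of the cube, Wᵢ and Rᵢ occupy these cells:

```
            i = 0          i = 1
  z = 1     R   R          W   R
  z = 0     W   W          W   R
           y=0 y=1        y=0 y=1
```

The picture proves the following, for either direction of travel.

**Lemma 2.** *If a cube contains only the cells of Wᵢ, then Rᵢ and R∗ can cross it, and R₁₋ᵢ is blocked at its first step.* ∎

For a string w of length k, put

$$W(w)=W_{w_1}\cdots W_{w_k},\qquad R(w)=R_{w_k}\cdots R_{w_1}.$$

The order is reversed because the reader will travel opposite to the writer.

### The next tile of a zig-zag system

Row Y has direction d = ((−1)^Y, 0). Given d, write front(t) and back(t) for the glues of t on its sides d and −d. Let e = (0, 1). Call t *turning* if north(t) is strong and is the south glue of some type in T.

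**Lemma 3.** *Let the newest tile of Γ have type t, site p and direction d.*

1. *If t is turning, the next tile goes to p + e. A type t′ can attach there exactly when south(t′) = north(t).*
2. *Otherwise the next tile, if any, goes to p + d. A type t′ can attach there exactly when back(t′) = front(t) and either*
   - *this glue is strong, or*
   - *this glue is weak, and south(t′) is weak and equals the north glue of a tile at p + d − e.*

*Proof.* When a turning tile is placed, the row above is empty. An attachment directly above it is therefore possible, and by sequentiality it is the next step. So a tile can bind by a strong south glue only to the newest tile. The first tile of a new row must bind in this way, as it has only a southern neighbour. This proves (1) and the location in (2). A tile at p + d can have neighbours only at p and p + d − e, and cannot bind strongly to the latter. This gives the rest of (2). ∎

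Give each placed tile, with site p and direction d, two bits:

- a = 1 if the site p + d − e, *ahead* and below, is occupied;
- b = 1 if the site p − d, *behind*, is occupied.

By Lemma 3, each row is an interval that starts above the last tile of the previous row and runs back over it. Hence:

> **(★)** The bit a of a tile equals the bit b of the tile directly below it, and is 0 if there is no such tile.

## 3. The program

Give the glues in σ distinct nonzero codes in {0,1}^(k−1), and give all other glues the zero code. The *message* of a placed tile t is the k-bit string code(north(t)) b.

The program has *tile states* [t, d, a, b], and states Turn(g, d, a), Skip(g, d) and Read(g, d), where g is a glue. It begins by going from the start state to [s, east, 0, 0] along F^(2k+1), heading east.

For every t ∈ T, both directions d, and all bits a and b, it has the following rules. In each rule, F is the step d.

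| Rule | From | Word | To | Included if |
|---|---|---|---|---|
| Write | [t, d, a, b] | F W(code(north(t)) b) | exit(t, d, a, b) | always |
| Turn | Turn(south(t), d, a) | N^h F^(2k+1) | [t, d, a, 0] | south(t) is strong |
| Skip | Skip(back(t), d) | F^(2k+2) | [t, d, 0, 1] | back(t) is strong |
| Read | Read(back(t), d) | U S^(h−1) FF R(πa) N^(h−1) D | [t, d, a, 1] | π is defined |

Here

$$
\operatorname{exit}(t,d,a,b)=
\begin{cases}
\mathrm{Turn}(\mathrm{north}(t),-d,b)&\text{if } t \text{ is turning},\\
\mathrm{Skip}(\mathrm{front}(t),d)&\text{if } t \text{ is not turning and } a=0,\\
\mathrm{Read}(\mathrm{front}(t),d)&\text{if } t \text{ is not turning and } a=1,
\end{cases}
$$

$$
\pi=
\begin{cases}
*^{\,k-1}&\text{if back}(t)\text{ is strong},\\
\mathrm{code}(\mathrm{south}(t))&\text{if back}(t)\text{ and south}(t)\text{ are both weak}.
\end{cases}
$$

Make each rule a chain of edges spelling its word. Merge chains that leave the same state along their common prefixes, but let each keep its own last edge.

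Each t contributes at most 8 + 4 + 2 + 4 = 18 rules, each of length at most 4k + 2h + 2. So the program has O(|T|(k + h)) edges.

## 4. Proof of the theorem

### Where the walk goes

Put L = 4k + 3. Call (LX + 2k + 1, hY, 0) the *centre* of block (X, Y). A *column* is a set of cells with fixed x. For 1 ≤ i ≤ k, *cube i* of the block consists of the cells that are 2i − 1 or 2i columns beyond the centre in the direction of row Y, with y ∈ {hY, hY + 1} and z ∈ {0, 1}. The centre column and the two end columns of a block meet no cube.

Adding up the steps of each word shows the following.

- The initial word ends at the centre of block (0, 0).
- Write goes from the centre of a block, through its cubes 1, …, k, to its last column.
- From there, Turn goes to the centre of the block above. Skip and Read go to the centre of the next block in the row.
- A Read word that ends in block (X, Y + 1) performs R(πa) in the 2k columns before the centre, starting at (y, z) = (hY + 1, 1). Since directions alternate, it crosses exactly the cubes k, …, 1 of block (X, Y).
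- Every word stays in the planes z = 0 and z = 1.

Schematically, with centres marked by dots:

```
row Y+1   <--   | write • read  | write • read  |
row Y     -->   | read  • write | read  • write |
```

**Lemma 4.** *In any run, the only edge that can be blocked is the first step of a word R₁₋ᵢ in a cube previously crossed by Wᵢ.*

*Proof.* Take the run so far, extended by the edge in question. Cut it into *sweeps* 0, 1, 2, …, starting a new sweep with the first step of each Turn word.

Within a sweep, x is monotone, and no two opposite steps occur without an F between them. So a sweep never meets itself.

Outside the cubes, sweep Y stays in the band h(Y − 1) < y ≤ hY. These bands are disjoint, so different sweeps can meet only in a cube.

A cube of row Y is crossed at most once by a W-word of sweep Y, and afterwards at most once by an R-word of sweep Y + 1. Nothing else enters it. In particular, the Turn and Skip words of sweep Y + 1 pass its columns at y = hY + h ≥ hY + 2. Lemma 2 finishes the proof. ∎

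### The walk follows Γ

We show by induction that the run is forced, and that its visits to tile states correspond in order to the tiles of Γ. Each visit takes place at the centre of the tile's block, in the state [t, d, a, b] that describes the tile. The initial word establishes this for the seed.

Suppose it holds up to a tile t at site p. The only rule available is Write. It is unblocked by Lemma 4, and it leaves the tile's message in the cubes of block p. There are now two cases.

**The exit state is a Turn or Skip state.** By Lemma 3, the rules leaving this state correspond one-to-one to the types that can attach next in Γ. (For Skip, the site p + d − e is empty, so only a strong attachment is possible.) Since Γ is sequential, there is at most one such rule.

If there is none, both Γ and the run stop. Otherwise the rule is unblocked by Lemma 4 and leads to the centre of the next tile's block. The new bits a and b are correct by (★) and the definition of b.

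**The exit state is a Read state.** Now a = 1, so the site r = p + d − e holds an earlier tile, whose message is already in its cubes.

All rules leaving this state have the same back glue, so they have their ∗'s in the same places. Their words can therefore diverge only where one begins R₀ and another begins R₁. By Lemmas 2 and 4, only the branch agreeing with the written bit is open there. A rule can be completed exactly when its string πa agrees with the message of r at every position other than a ∗.

A glue in σ shares its code with no other glue. So by Lemma 3(2), the rules that can be completed correspond one-to-one to the types that can attach at p + d. Again there is at most one, so the run is forced.

If there is one, the run reaches the centre of block p + d. Its new bit b is 1, and its new bit a is the bit b of the tile at r, as (★) requires. If there is none, Γ stops. The run then stops at once or in a cube of block r, *without entering block p + d*.

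This completes the induction.

### Conclusion

Apply Lemma 1. Let the tile of every edge that ends in a state [t, d, a, b] represent t. If some t has no such edge, add a dummy representative with private glues, so that the map is onto. The system is sequential and has O(|T|(k + h)) tile types. By the induction, the block of each occupied site contains exactly one representative, which lies at its centre and is correct.

It remains to see that no other block is entered. The initial word and the Write, Turn and Skip words stay in the blocks of the current and next tiles. A Read word also visits the blocks of p − e and r. Both sites are occupied, by (★) and a = 1. So the blocks of empty sites stay empty. ∎

**Remark.** The bits a and b serve only to stop the walk from reading a message that was never written. In [1, §3.1] this is handled by asserting that a weak horizontal glue exposed beyond the row below is redundant and can be deleted. That need not hold: the last row may repeat one tile type until it runs off the row below, and the exposed glue is then the one that joins the copies. The proof above covers this case.

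## 5. Turing universality

For completeness we recover the main consequence drawn in [1], using the standard sweeping simulation of a Turing machine.

**Corollary.** *From a deterministic one-tape Turing machine M and an input w₁…wₙ, with n ≥ 1, one can compute a sequential temperature 1 system in two planes with O_M(n) tile types. Its assembly is finite exactly when M halts, and contains a tile from a designated set exactly when M accepts.*

*Proof.* The construction of Section 3 is effective, so it suffices to give a zig-zag system with these properties and with |σ| depending only on M.

The weak vertical glues are the tape symbols c, the state–symbol pairs (q, c), and an end marker #. Each direction d has its own copies of a weak horizontal glue ∘, a weak horizontal glue q for each state of M, and a strong horizontal glue E. It also has a strong vertical glue V(d). The tile types for direction d are as follows, where a dash is a null glue.

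| back | south | north | front | condition |
|---|---|---|---|---|
| ∘ | c | c | ∘ | |
| q | c | (q, c) | ∘ | |
| ∘ | (q, c) | c′ | q′ | on (q, c), M writes c′, enters q′ and moves in direction d |
| ∘ | (q, c) | (q, c) | ∘ | on (q, c), M moves in direction −d |
| ∘ | # | blank | E | |
| q | # | (q, blank) | E | |
| E | – | V(−d) | – | |
| – | V(d) | # | ∘ | |

Begin row 0 with n + 1 further types, joined by private strong glues. Their north glues are #, (q₀, w₁), w₂, …, wₙ, and the last has east glue E.

At each stage, the only exposed non-null glues are weak north glues and one front glue or strong north glue of the newest tile. The table offers at most one continuation, so the system is zig-zag. Each completed row spells a configuration of M with one more tape cell than the row before. At least one step of M is made in every two rows, and growth stops exactly on meeting a halting pair (q, c). Designate the types whose north glue contains the accepting state. ∎
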